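# On the existence and absence of wedge waves in an elastic solid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an isotropic elastic wedge with free faces carries a wedge wave for every interior angle in $(0,\pi)$ if and only if the Poisson ratio $\sigma$ is negative. For $\sigma=0$ the only exception is the right angle. For every $\sigma\in(0,\frac12)$ there is an interval of obtuse angles, containing $\pi/(2-\sigma)$, in which neither a symmetric nor an antisymmetric mode exists.

## 1. Introduction. Statement of the problem

A wedge wave runs along the edge of an elastic wedge, decays away from the edge, and is slower than the Rayleigh wave. Such waves were discovered numerically [1], [2]. For $\sigma=\frac14$, the computations of [3] gave antisymmetric modes for interior angles below about $100^\circ$, and a symmetric mode between about $125^\circ$ and $180^\circ$. In the second range the velocity is very close to the Rayleigh velocity, so such computations cannot exclude weakly localized modes at the intermediate angles.

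The rigorous results known to us are all existence theorems. Kamotskii [4] treated acute angles by a variational argument. His method was extended to some obtuse angles in [5] and [6]. A. Nazarov, S. Nazarov and Zavorokhin [7] proved by matched asymptotic expansions that a symmetric mode exists for angles close to $\pi$. This leaves the basic question: does every convex wedge carry a wedge wave? We answer it for all admissible Poisson ratios.

Let $\Omega=\{r>0,\ 0<\phi<\theta\}$, $0<\theta<\pi$, be the cross section of the wedge, where $(r,\phi)$ are the polar coordinates of $(x_1,x_2)$. By scaling, we take the density, the shear modulus and the wave number along the edge equal to $1$. The remaining Lamé constant is $\lambda=2\sigma/(1-2\sigma)$, where $\sigma\in(-1,\frac12)$.

We write the displacement as $(u_1,u_2,iw)e^{i(x_3-\omega t)}$ and put $U=(u,w)$. The traction-free problem is the spectral problem in $L^2(\Omega)^3$, with parameter $\omega^2$, for the form
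$$
\mathfrak a[U]=\int_\Omega\Big(\lambda(\operatorname{div}u-w)^2+2|e(u)|^2+2w^2+|u+\nabla w|^2\Big)dx,\qquad U\in H^1(\Omega)^3 .
$$
Here $e(u)$ is the symmetric part of $\nabla u$. The form is real, so we consider real $U$ only.

By [4] (see also [7, Sec. 2]), the essential spectrum is $[\mathbf c_R^2,\infty)$, where $\mathbf c_R$ is the Rayleigh velocity. A *wedge wave*, or *mode*, is an eigenfunction with $\omega^2<\mathbf c_R^2$. Reflection in the bisector plane splits the problem into the symmetric class $(+)$ and the antisymmetric class $(-)$. Thus a mode of a given class exists if and only if
$$
Q[U]=\mathfrak a[U]-\mathbf c_R^2\|U\|_{L^2(\Omega)}^2
$$
takes a negative value in this class.

Put $\theta_\sigma=\pi/(2-\sigma)$. Our main result is the following.

**Theorem 1.**

1. *If $-1<\sigma<0$, a wedge wave exists for every $\theta\in(0,\pi)$.*
2. *If $\sigma=0$, a wedge wave exists if and only if $\theta\ne\frac\pi2$.*
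3. *If $0<\sigma<\frac12$, there are angles $\frac\pi2<\theta_a<\theta_\sigma<\theta_s<\frac{2\pi}3$ such that no antisymmetric mode exists for $\theta\ge\theta_a$, and no symmetric mode exists for $\theta\le\theta_s$. In particular, there is no wedge wave for $\theta_a\le\theta\le\theta_s$.*

Absence of modes cannot be proved with trial functions. It requires a lower bound for $Q$ that is exact at the threshold. We obtain one by minimizing $Q$ with the normal displacement of the faces prescribed. This is possible because a wedge with frictionless faces separates into scalar problems, a fact that goes back to Kostrov [8] and Poruchikov [9].

Section 2 carries out this reduction. In Section 3 we write the reduced form as an average, over the decay rates between those of the transverse and longitudinal waves, of forms with explicit symbols. Sections 4 and 5 exclude antisymmetric and symmetric modes. Section 6 proves existence and completes the proof of Theorem 1.

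We use the following notation. Let $\mathbf c_t=1$ and $\mathbf c_l=\sqrt{\lambda+2}$ be the bulk velocities, and set
$$
B=\mathbf c_R^2,\qquad b=1-B,\qquad s=\sqrt b,\qquad p=\sqrt{1-\mathbf c_R^2/\mathbf c_l^2}>s .
$$
The Rayleigh equation reads $(1+b)^2=4ps$. Put
$$
y=\frac ps=\frac{(1+b)^2}{4b},\qquad \gamma=\frac{1-b}{1+b},\qquad \eta=1+b-2p^2=-\frac{B\sigma}{1-\sigma},
$$
$$
\Gamma=4\Big(1-\frac sp\Big),\qquad \rho=-\frac{\eta(1+b)}{\Gamma p^2},\qquad \varepsilon=\frac{\eta^2}{\Gamma p^2},\qquad \vartheta=\frac{2(p^2-s^2)}\Gamma .
$$
The Rayleigh equation gives
$$
4(p^2+\eta)=\frac{4s}p-\Gamma\varepsilon,\qquad \rho=\frac{\sigma}{1+\gamma\sigma}=1-\frac{(1+b)^2}{2(1-b)},\qquad \varepsilon=2\vartheta-1=\rho^2(y-1). \tag{1}
$$
So $\rho$ has the sign of $\sigma$. As $\sigma$ increases from $0$ to $\frac12$, $b$ decreases, while $y,\gamma,\varepsilon,\vartheta$ increase. In this range $\frac12\le\vartheta<0.648$.

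For the angle we write
$$
\beta=\theta/2,\qquad q=\pi/\theta,\qquad a=2-q,\qquad \delta=\theta-\pi/2=a\beta,\qquad c=-\cos\theta .
$$
Note that $\theta=\theta_\sigma$ means $a=\sigma$. In formulae with double signs, the upper sign refers to the symmetric class.

## 2. Reduction to the normal displacement of a face

### 2.1. Two scalar problems

Let $\kappa>0$ and $f\in C_0^\infty(\mathbb R_+)$. Consider $H^1$ solutions of $\Delta\Phi=\kappa^2\Phi$ and $\Delta\Psi=\kappa^2\Psi$ in the half-sector $0<\phi<\beta$, with
$$
-\partial_2\Phi=f,\qquad \Psi=f\qquad\text{on the face } \phi=0 .
$$
In the class $(+)$, we impose on the bisector the homogeneous Neumann condition for $\Phi$ and the homogeneous Dirichlet condition for $\Psi$. In the class $(-)$ we interchange them. Put
$$
N_\kappa(f)=\int_0^\infty f\,\Phi\,dr,\qquad D_\kappa(f)=-\int_0^\infty f\,\partial_2\Psi\,dr=\iint(|\nabla\Psi|^2+\kappa^2\Psi^2)\,dx .
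$$

Both problems separate under the Kontorovich–Lebedev transform $\tilde f(\tau)=\int_0^\infty f(r)K_{i\tau}(\kappa r)\,dr$; see [10, §10.43(v)]. With $\zeta^+(\tau)=\coth\beta\tau$ and $\zeta^-(\tau)=\tanh\beta\tau$, this gives
$$
N_\kappa(f)=\frac2{\pi^2}\int_0^\infty\zeta^\pm\sinh(\pi\tau)\,\tilde f^{\,2}\,d\tau,\qquad D_\kappa(f)=\frac2{\pi^2}\int_0^\infty\zeta^\pm\sinh(\pi\tau)\,\big(\tau\,\widetilde{f/r}\big)^2d\tau .
$$

Let $\hat f(\xi)=\int_0^\infty f(r)\cos\xi r\,dr$, and introduce $t$ by
$$
\xi=\kappa\sinh t,\qquad S_\kappa=\sqrt{\xi^2+\kappa^2}=\kappa\cosh t .
$$
By [10, 10.32.7], the Fourier transform of $t\mapsto\hat f(\kappa\sinh t)$ is $2\cosh(\pi\tau/2)\tilde f(\tau)$. Define
$$
m(\tau)=\tanh\frac{\pi\tau}2\,\zeta^\pm(\tau),\qquad h_0(t)=\frac1{2\pi}\int_{\mathbb R}(m(\tau)-1)e^{i\tau t}d\tau,\qquad h=\delta_0+h_0,
$$
where $\delta_0$ is the Dirac measure. Plancherel's theorem yields, for $f,g\in C_0^\infty(\mathbb R_+)$,
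$$
\begin{aligned}
\pi N_\kappa(f)&=\iint_{\mathbb R^2} h(t-t')\hat f(\xi)\hat f(\xi')\,dt\,dt',\\
E_\kappa:=\pi D_\kappa(g')&=\iint_{\mathbb R^2} h(t-t')\,\xi\xi'\,\hat g(\xi)\hat g(\xi')\,d\xi\,d\xi' .
\end{aligned}\tag{2}
$$
For the second formula we used $\frac d{dt}\widehat{g'/r}(\kappa\sinh t)=S_\kappa\,\xi\,\hat g(\xi)$.

### 2.2. The reduced form

**Theorem 2.** *For $g\in C_0^\infty(\mathbb R_+)$, define $\mathfrak q(g)$ by*
$$
B\,\mathfrak q(g)=\frac4b\Big(N_s(bg-g'')-B\,D_s(g')\Big)-N_p\big((1+b)g-2g''\big). \tag{3}
$$
*A mode of the class $(\pm)$ exists if and only if $\mathfrak q(g)<0$ for some $g$.*

**Proof.** **Step 1.** Let $V=(u,w)$ vanish near the vertex and have zero normal displacement on both faces. The faces are straight, so integration by parts gives
$$
\int_\Omega\partial_iu_j\,\partial_ju_i=\int_\Omega(\operatorname{div}u)^2,\qquad \int_\Omega u\cdot\nabla w=-\int_\Omega w\operatorname{div}u .
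$$
Since $\lambda+1>0$, we obtain
$$
Q[V]=\int_\Omega\Big(|\nabla V|^2+(\lambda+1)(\operatorname{div}u-w)^2+b|V|^2\Big)dx\ge0 .
$$
By logarithmic cutoffs at the vertex, this extends to bounded $H^1$ fields with zero normal displacement.

**Step 2.** Let $\Delta\Phi=p^2\Phi$, $\Delta X=bX$ and $\Delta\Psi=b\Psi$ in the half-sector. On the bisector impose the conditions of Subsection 2.1, with the same condition for $X$ as for $\Phi$. On the face impose
$$
\partial_2\Phi=-\frac{(1+b)g-2g''}B,\qquad \partial_2X=\frac{2(bg-g'')}{bB},\qquad \Psi=-\frac{2g'}b .
$$
Extend these potentials to $\Omega$ by reflection and define $U_g=(u,w)$ by
$$
u=\nabla(\Phi+X)+(\partial_2\Psi,-\partial_1\Psi),\qquad w=\Phi+bX .
$$

Near the vertex the boundary data vanish, so the potentials expand in Bessel functions of orders $nq$, $n=0,1,\dots$. Since $q>1$, the field $U_g$ is bounded and lies in $H^1$. It belongs to the class $(\pm)$ and solves the elasticity system with $\omega^2=B$.

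On the face $\phi=0$, direct substitution gives $u_2=g$ and shows that the shear stresses $\partial_2u_1+\partial_1u_2$ and $u_2+\partial_2w$ vanish. The normal stress is
$$
\sigma_{22}=(1+b-2\partial_1^2)\Phi+2(b-\partial_1^2)X-2\partial_1\partial_2\Psi .
$$
By Green's formula, $U_g$ is $Q$-orthogonal to the fields of Step 1, and
$$
Q[U_g]=-2\int_0^\infty\sigma_{22}\,g\,dr=2\mathfrak q(g).
$$

**Step 3.** Smooth compactly supported fields that vanish near the vertex are dense in each symmetry class. If $U$ is such a field and $g=u_2|_{\phi=0}$, then
$$
Q[U]=Q[U_g]+Q[U-U_g]\ge2\mathfrak q(g).
$$
Together with $Q[U_g]=2\mathfrak q(g)$, this proves the theorem. $\square$

## 3. Transformation of the form $\mathfrak q$

### 3.1. Averaging over the decay rate

Fix $g$. For an even distribution $F$ of at most exponential growth, put
$$
\mathcal C_\kappa[F]=\iint F(t-t')\,\hat g(\xi)\hat g(\xi')\,d\xi\,d\xi' .
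$$
Define $\mathcal S_\kappa[F]$ and $\mathcal A_\kappa[F]$ by inserting the factors $\tanh t\tanh t'$ and $(\cosh t\cosh t')^{-1}$, respectively. These expressions make sense because $\hat g(\kappa\sinh t)$ and its derivatives decay faster than any exponential.

Let $F_1=h\cosh t$ and $F_2=-h'\sinh t$. The addition formulae and the relation $\kappa\partial_\kappa t=-\tanh t$ give
$$
\mathcal C_\kappa[F]=\mathcal S_\kappa[F]+\mathcal A_\kappa[F\cosh t],\qquad \kappa\partial_\kappa\mathcal C_\kappa[F]=-\mathcal A_\kappa[F'\sinh t],\qquad \partial_\kappa E_\kappa=\kappa\,\mathcal S_\kappa[F_2]. \tag{4}
$$
Since $\hat g$ is even and $\int\hat g\,d\xi=\pi g(0)=0$, we also have
$$
\mathcal S_\kappa[1]=0,\qquad \mathcal A_\kappa[\cosh t]=0 . \tag{5}
$$

We insert (2) into (3). With $S=S_\kappa(\xi)$ and $S'=S_\kappa(\xi')$, we use the identities
$$
SS'=\xi\xi'+\kappa^2\cosh(t-t'),\qquad \frac S{S'}+\frac{S'}S=2\cosh(t-t')-\frac{\sinh^2(t-t')}{\cosh t\cosh t'} .
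$$
Since $1+b+2\xi^2=2S_p^2+\eta$, the result is
$$
\pi B\,\mathfrak q=4(E_s-E_p)+4\mathcal C_s[F_1]-4(p^2+\eta)\,\mathcal C_p[F_1]+2\eta\,\mathcal A_p[h\sinh^2t]-\frac{\eta^2}{p^2}\mathcal A_p[h].
$$

Introduce the average
$$
\langle\,\cdot\,\rangle=\frac{4s}\Gamma\int_s^p(\,\cdot\,)\,\frac{d\kappa}{\kappa^2}.
$$
With respect to it, $p/\kappa$ is uniformly distributed on $[1,y]$. By (4),
$$
4\mathcal C_s[F_1]-\frac{4s}p\mathcal C_p[F_1]=-4s\int_s^p\partial_\kappa\frac{\mathcal C_\kappa[F_1]}\kappa\,d\kappa=\Gamma\big\langle\mathcal S_\kappa[F_1]+\mathcal A_\kappa[(F_1\sinh t)']\big\rangle ,
$$
and $\mathcal C_p[F_1]-\mathcal A_p[h]=\mathcal S_p[F_1]+\mathcal A_p[h\sinh^2t]$. Using the first relation in (1), we arrive at
$$
\frac{\pi B}\Gamma\mathfrak q=\Big\langle\mathcal S_\kappa[F_1]-\frac{\kappa^3}s\mathcal S_\kappa[F_2]\Big\rangle+\varepsilon\,\mathcal S_p[F_1]+\big\langle\mathcal A_\kappa[(F_1\sinh t)']\big\rangle-\rho\,\mathcal A_p[h\sinh^2t]. \tag{6}
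$$

### 3.2. The symbols

Multiplication of $h$ by $e^{nt}$ replaces $m(\tau)$ by $m(\tau+in)$ and adds the residues at the poles that are crossed. We have
$$
\zeta^\pm(\tau+in)=\frac{\sinh\theta\tau\mp i\sin n\theta}{\cosh\theta\tau\mp\cos n\theta}.
$$
In the strip $0<\operatorname{Im}\tau\le2$, the function $m$ has a pole at $\tau=i$, with
$$
i\operatorname{Res}m=2\ell,\qquad \ell^+=\frac{\cot\beta}\pi,\qquad \ell^-=-\frac{\tan\beta}\pi .
$$
The only other pole in this strip occurs in the class $(-)$ for $\theta>\frac\pi2$. It lies at $\tau=iq$, and there $i\operatorname{Res}m=2C$ with $C=\theta^{-1}\tan\frac{\pi a}2>0$.

Take $n=\pm1$ and write $F_2=F_1-(h\sinh t)'$. The pole on the shifted contour contributes only additive constants, which are irrelevant by (5). Modulo constants, $F_1$ and $F_2$ have the bounded Fourier transforms
$$
\widehat F_1=\coth\frac{\pi\tau}2\cdot\frac{\sinh\theta\tau}{\cosh\theta\tau\mp\cos\theta},\qquad \widehat F_2=\coth\frac{\pi\tau}2\cdot\frac{\sinh\theta\tau\mp\tau\sin\theta}{\cosh\theta\tau\mp\cos\theta}. \tag{7}
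$$

Taking $n=\pm2$, we obtain
$$
(F_1\sinh t)'=\ell\cosh t+\int\cos\tau t\,d\alpha(\tau),\qquad h\sinh^2t=\ell\cosh t+\int\cos\tau t\,d\nu(\tau). \tag{8}
$$
On the real axis the finite signed measures $\alpha$ and $\nu$ are given by
$$
d\alpha=\pm\frac{\sin\theta\cos\theta}{2\pi}\,\frac{\tau\tanh(\pi\tau/2)}{\cosh\theta\tau\mp\cos2\theta}\,d\tau,\qquad d\nu=\mp\frac{\sin^2\theta}{2\pi}\,\frac{m(\tau)}{\cosh\theta\tau\mp\cos2\theta}\,d\tau . \tag{9}
$$
In the class $(-)$ with $\theta>\frac\pi2$, they also have atoms at $\tau=ia$, of masses $aC$ and $C$ respectively. Evaluating (8) and its second derivative at $t=0$ gives
$$
\int d\alpha=h_0(0)-\ell,\qquad \int d\nu=-\ell,\qquad \int(1+\tau^2)\,d\nu=-2h_0(0). \tag{10}
$$

Put
$$
\varphi_{\kappa,\tau}(\xi)=\frac{\cos\tau t}{\cosh t},\qquad A_\kappa(\tau)=\int_{\mathbb R}\varphi_{\kappa,\tau}\,\hat g\,d\xi,\qquad T_\kappa=\mathcal S_\kappa[\delta_0]=\int_{\mathbb R}\frac{\xi^2}{S_\kappa}\,\hat g^2\,d\xi .
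$$
Note that $T_\kappa\ge T_p$ for $\kappa\le p$.

**Theorem 3.** *The following identity holds:*
$$
\frac{\pi B}\Gamma\mathfrak q=\Big\langle\mathcal S_\kappa[F_1]-\frac{\kappa^3}s\mathcal S_\kappa[F_2]\Big\rangle+\varepsilon\,\mathcal S_p[F_1]+\Big\langle\int A_\kappa^2\,d\alpha\Big\rangle-\rho\int A_p^2\,d\nu . \tag{11}
$$
*Moreover, if $\widehat F_1-\vartheta\widehat F_2\ge k_1$ and $\widehat F_1\ge k_2$ on $\mathbb R$, then*
$$
\frac{\pi B}\Gamma\mathfrak q\ge k_1\langle T_\kappa\rangle+k_2\varepsilon T_p+\Big\langle\int A_\kappa^2\,d\alpha\Big\rangle-\rho\int A_p^2\,d\nu . \tag{12}
$$

**Proof.** Identity (11) follows from (5), (6) and (8), because $\mathcal A_\kappa[\cos\tau t]=A_\kappa(\tau)^2$.

By the Dirichlet principle, $E_\kappa$ is a minimum of affine functions of $\kappa^2$, so it is concave in $\kappa^2$. Hence $\mathcal S_\kappa[F_2]=2\,\partial E_\kappa/\partial(\kappa^2)$ is nonincreasing in $\kappa$. Since $\kappa^3/s$ increases and $\langle\kappa^3/s\rangle=\vartheta$, Chebyshev's integral inequality gives
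$$
\big\langle(\kappa^3/s)\,\mathcal S_\kappa[F_2]\big\rangle\le\vartheta\,\big\langle\mathcal S_\kappa[F_2]\big\rangle .
$$
Now (12) follows from Plancherel's theorem in the variable $t$. $\square$

### 3.3. Comparison of the functionals $A_\kappa(\tau)$

For even $\varphi$, put
$$
\|\varphi\|_\kappa^2=\int_{\mathbb R}\varphi^2S_\kappa\,\xi^{-2}\,d\xi=\int_{\mathbb R}\varphi^2\coth^2t\,dt .
$$
Then $|\int\varphi\hat g\,d\xi|^2\le\|\varphi\|_\kappa^2\,T_\kappa$, and $\|\varphi\|_p^2\le(p/\kappa)\|\varphi\|_\kappa^2$ for $\kappa\le p$.

**Lemma 1.** *For real $\tau$,*
$$
\|\varphi_{\kappa,\tau}-\varphi_{\kappa,0}\|_\kappa^2\le0.913\,\tau^2 . \tag{13}
$$
*For $\kappa\le p$, and for $\tau$ real or $\tau=ia$ with $0<a<1$,*
$$
\|\varphi_{p,\tau}-\varphi_{\kappa,\tau}\|_p\le2\big(\sqrt{p/\kappa}-1\big)\sqrt{j(\tau)}, \tag{14}
$$
*where $j(\tau)=\tau^2+\frac23$ for real $\tau$, and $j(\tau)=\frac23(1+\tau^2)$ for $\tau=ia$.*

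**Proof.** We have $\int_{\mathbb R}(1-\cos\tau t)\sinh^{-2}t\,dt=\pi\tau\coth\frac{\pi\tau}2-2$. Put $x=\pi\tau/2$ and $v=x\coth x\ge1$. Then the left-hand side of (13) is
$$
\int_{\mathbb R}\frac{(1-\cos\tau t)^2}{\sinh^2t}\,dt=3(v-1)-\frac{x^2}v .
$$
Lazarević's inequality $(\sinh x/x)^3\ge\cosh x$ (see [11]) is equivalent to $x^2\ge v^2-1/v$. Therefore the last expression is at most
$$
x^2\Big(\frac{3v}{v^2+v+1}-\frac1v\Big)\le0.37\,x^2 .
$$
The last step is the positivity of $0.37v^3-1.63v^2+1.37v+1$ for $v\ge1$; the minimum exceeds $0.01$. This proves (13).

Next, using $\int_{\mathbb R}\cos(2\tau t)\cosh^{-2}t\,dt=2\pi\tau/\sinh\pi\tau$, we compute
$$
\|\kappa\partial_\kappa\varphi_{\kappa,\tau}\|_\kappa^2=\int_{\mathbb R}\Big(\frac d{dt}\frac{\cos\tau t}{\cosh t}\Big)^2dt=\tau^2+\frac13+\frac{(1+\tau^2)\pi\tau}{3\sinh\pi\tau}\le j(\tau).
$$
For real $\tau$, the inequality follows from $\sinh\pi\tau/(\pi\tau)\ge1+\tau^2$. For $\tau=ia$, it is Redheffer's inequality $\sin\pi a/(\pi a)\ge(1-a^2)/(1+a^2)$; see [12]. Thus $\|\partial_\kappa\varphi_{\kappa,\tau}\|_p\le\sqrt{p\,j(\tau)}\,\kappa^{-3/2}$, and integration in $\kappa$ gives (14). $\square$

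We shall need the mean value
$$
J=\big\langle2(\sqrt{p/\kappa}-1)\big\rangle=\frac{2(\sqrt y-1)(2\sqrt y+1)}{3(\sqrt y+1)} .
$$
Since $\gamma^2=1-1/y$, the quantity $J^2/\gamma$ increases with $y$, and hence with $\sigma\in[0,\frac12]$.

## 4. Absence of antisymmetric modes

**Theorem 4.** *Let $0\le\sigma<\frac12$. There is no antisymmetric mode for $\theta_\sigma\le\theta<\pi$. If $\sigma>0$, the same is true for $\theta$ slightly less than $\theta_\sigma$.*

**Proof.** Throughout, $\theta\ge\frac\pi2$. The measures $\alpha$ and $\nu$ are then nonnegative.

**Step 1: the symbols.** Put $x=\theta\tau$ and $\varsigma=\sin\theta/\theta$. Suppose that $1-\vartheta-\vartheta\varsigma>0$; this is checked in Step 4. For $\tau>0$ we have $\coth\frac{\pi\tau}2\ge\coth x$. Hence (7) gives $\widehat F_1\ge1$ and
$$
\widehat F_1-\vartheta\widehat F_2\ge\frac{(1-\vartheta)\cosh x-\vartheta\varsigma\,x\coth x}{\cosh x-c}.
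$$
Since $x\coth x\le1+\frac23(\cosh x-1)$, the right-hand side is at least
$$
k_1=\min\Big\{\frac{1-\vartheta-\vartheta\varsigma}{1-c},\ 1-\vartheta-\frac23\vartheta\varsigma\Big\}>0 .
$$
So the first two terms on the right of (12) add up to at least $KT_p$, where
$$
K=K(\theta,\vartheta)=k_1+2\vartheta-1 .
$$
The function $K$ is concave in $\vartheta$ and, in the range considered, increasing in $\theta$.

**Step 2: the measures.** We claim that $\alpha\ge a\nu$. For the atoms this is an equality. On the real axis,
$$
\frac{d\alpha}{d\nu}=\tan\delta\cdot\tau\coth\beta\tau\ge\frac\delta\beta=a .
$$

Put $R_\kappa=(\int A_\kappa^2\,d\nu)^{1/2}$ and $\Lambda=\int j\,d\nu$. By (14) and Minkowski's inequality,
$$
R_p\le\langle R_\kappa\rangle+J\sqrt{\Lambda T_p}.
$$
If $0<\rho<a$, it follows that
$$
\rho R_p^2\le a\langle R_\kappa^2\rangle+\Big(\frac1\rho-\frac1a\Big)^{-1}J^2\Lambda\,T_p .
$$
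Therefore (12) yields $\mathfrak q\ge0$ whenever
$$
\Big(\frac1\rho-\frac1a\Big)^{-1}J^2\Lambda<K . \tag{15}
$$
For $a\ge\sigma>0$, relation (1) gives $1/\rho-1/a\ge\gamma$. Thus it is enough to prove $(J^2/\gamma)\Lambda<K$. For $\sigma=0$ we have $\rho=0$, and Step 1 alone suffices.

**Step 3: the constant $\Lambda$.** By (10),
$$
\Lambda=-\frac43h_0(0)+\frac13\int_{\mathbb R}\tau^2\,d\nu,
$$
where the last integral excludes the atom. The function
$$
-\pi h_0(0)=\int_0^\infty\Big(1-\tanh\frac{\pi\tau}2\tanh\beta\tau\Big)d\tau
$$
is decreasing and convex in $\theta$. It equals $1$ at $\theta=\frac\pi2$ and $\frac4{\sqrt3}-\frac32$ at $\theta=\frac{2\pi}3$. So it is at most $1-0.364\,\delta$ between these angles.

Further, $m(\tau)\le\tanh\theta\tau\,\tanh\beta\tau=(\cosh\theta\tau-1)/\cosh\theta\tau$. Hence
$$
\int_{\mathbb R}\tau^2\,d\nu\le\frac{\sin^2\theta}\pi\int_0^\infty\frac{\tau^2\,d\tau}{\cosh\theta\tau}=\frac{\pi^2\sin^2\theta}{8\theta^3}.
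$$
Consequently, for $\theta_0\in[\frac\pi2,\frac{2\pi}3]$ and all $\theta\in[\theta_0,\pi)$,
$$
\Lambda\le\Lambda_0(\theta_0):=\frac4{3\pi}\Big(1-0.364\big(\theta_0-\tfrac\pi2\big)\Big)+\frac{\pi^2\sin^2\theta_0}{24\,\theta_0^3}.
$$

**Step 4: the constants.** The root $b$ of the Rayleigh equation and the formulae above give the following rounded values.

| $\sigma$ | 0 | 0.2 | 0.3 | 0.4 | 0.45 | 0.5 |
|---|---|---|---|---|---|---|
| $b$ | 0.2361 | 0.1701 | 0.1399 | 0.1123 | 0.0995 | 0.0874 |
| $y$ | 1.618 | 2.012 | 2.322 | 2.755 | 3.038 | 3.383 |
| $\varepsilon$ | 0 | 0.031 | 0.079 | 0.161 | 0.220 | 0.296 |
| $J^2/\gamma$ | 0.129 | 0.276 | 0.416 | 0.639 | 0.801 | 1.013 |
| $\Lambda_0(\theta_\sigma)$ | 0.531 | 0.472 | 0.442 | 0.410 | 0.394 | 0.377 |

Let $\sigma$ lie between two consecutive nodes $\sigma'<\sigma''$, and let $\theta\ge\theta_{\sigma'}$. We bound $J^2/\gamma$ by its value at $\sigma''$, and $\Lambda$ by $\Lambda_0(\theta_{\sigma'})$. We bound $K$ from below by the smaller of $K(\theta_{\sigma'},\vartheta(\sigma'))$ and $K(\theta_{\sigma'},\vartheta(\sigma''))$. In all five cases $1-\vartheta-\vartheta\varsigma>0.06$, and we obtain:

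| $[\sigma',\sigma'']$ | $[0,0.2]$ | $[0.2,0.3]$ | $[0.3,0.4]$ | $[0.4,0.45]$ | $[0.45,0.5]$ |
|---|---|---|---|---|---|
| $(J^2/\gamma)\Lambda\le$ | 0.147 | 0.197 | 0.283 | 0.329 | 0.399 |
| $K\ge$ | 0.181 | 0.265 | 0.322 | 0.386 | 0.412 |

Thus $\mathfrak q\ge0$ for $\theta\ge\theta_\sigma$. For $\sigma>0$, inequality (15) with $\Lambda_0(\theta)$ in place of $\Lambda$ is strict at $\theta=\theta_\sigma$, and both its sides are continuous in $\theta$. So it also holds slightly below $\theta_\sigma$. Theorem 2 completes the proof. $\square$

## 5. Absence of symmetric modes

**Theorem 5.** *Let $0\le\sigma<\frac12$. There is no symmetric mode for $0<\theta\le\theta_\sigma$. If $\sigma>0$, the same is true for $\theta$ slightly greater than $\theta_\sigma$.*

**Proof.** By (7), the symbols $\widehat F_1$ and $\widehat F_1-\vartheta\widehat F_2$ are positive. For $\theta\le\frac\pi2$ we have $\alpha\ge0$ and $\nu\le0$, so (12) gives $\mathfrak q\ge0$.

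It remains to consider $\sigma>0$ and $\frac\pi2<\theta\le\frac{2\pi}3$, that is, $0<c\le\frac12$. Then $\alpha'=-\alpha$ and $\nu'=-\nu$ are positive measures. By (10), their masses are
$$
M_\nu=\frac{\cot\beta}\pi=\frac{\sin\theta}{\pi(1+c)},\qquad M_\alpha=M_\nu-h_0(0).
$$

**Step 1: the symbols.** For $x=\pi\tau/2>0$, formula (7) gives
$$
1-\widehat F_1=\frac{c\sinh x-\sinh\delta\tau}{\sinh x\,(\cosh\theta\tau+c)},\qquad \widehat F_1-\widehat F_2=\frac{\tau\sin\theta\cosh x}{\sinh x\,(\cosh\theta\tau+c)} .
$$
We have $c\sinh x\le\frac\pi2c\,\tau\cosh x\le\tau\sin\theta\cosh x$. Since $\vartheta\ge\frac12$, it follows that $\widehat F_1-\vartheta\widehat F_2\ge1-\vartheta>\frac13$.

Next, $\sinh\delta\tau\ge c\tau\ge\frac{2c}\pi\tanh x$. With $z=\cosh x$, this gives
$$
1-\widehat F_1\le\frac{c\,(z-2/\pi)}{z(z+c)}\le\frac{z-2/\pi}{z(2z+1)}\le0.15 .
$$
As $\langle T_\kappa\rangle\ge T_p$, inequality (12) implies
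$$
\frac{\pi B}\Gamma\mathfrak q\ge\frac13\langle T_\kappa\rangle+\Big(\frac16+0.35\,\varepsilon\Big)T_p+\rho\int A_p^2\,d\nu'-\Big\langle\int A_\kappa^2\,d\alpha'\Big\rangle . \tag{16}
$$

**Step 2: a representation of $h_0$.** We have
$$
(m(\tau)-1)\sinh\pi\tau=2\sinh(\pi-\theta)\tau-\frac{\cosh\beta\tau-\cosh(\pi-3\beta)\tau}{\sinh\beta\tau}.
$$
Since $|\pi-3\beta|<\beta$, a residue computation shows that the last fraction equals
$$
\frac1\beta\int_0^\infty n(v)\sin v\tau\,dv,\qquad n(v)=\frac{\sin^2\pi q\,\coth qv}{\sinh^2qv+\sin^2\pi q}\ge0 .
$$
The Fourier transform of $(\cosh t+\cosh v)^{-1}$ is $2\pi\sin v\tau/(\sinh v\,\sinh\pi\tau)$, also for $v=i(\pi-\theta)$. Hence, with $z=\cosh t$,
$$
h_0=\frac{\sin\theta}\pi\Big(\frac1{z+c}-\int_1^\infty\frac{d\chi(x)}{z+x}\Big),\qquad d\chi(\cosh v)=\frac{n(v)\sinh v}{\theta\sin\theta}\,dv .
$$
The measure $\chi$ is positive, and it has a finite first moment because $q>1$.

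By (8), $\int\cos\tau t\,d\nu'=M_\nu z-(z^2-1)h_0$, and this tends to $0$ as $z\to\infty$. We insert the identity
$$
\frac{z^2-1}{z+x}=z-x+\frac{x^2-1}{z+x}.
$$
The terms linear in $z$ and the constant terms must cancel. Therefore $\int d\chi=c/(1+c)$, and
$$
\int\cos\tau t\,d\nu'=\frac{\sin\theta}\pi\Big(\frac{1-c^2}{z+c}+\int_1^\infty\frac{x^2-1}{z+x}\,d\chi(x)\Big).
$$
The right-hand side decreases in $z$, while its product with $z$ increases. We conclude that
$$
\frac1{\cosh t}\le\frac1{M_\nu}\int\cos\tau t\,d\nu'\le1,\qquad M_\alpha=\frac{\sin\theta}\pi\int\frac{d\chi(x)}{1+x}\le\frac c2M_\nu . \tag{17}
$$

**Step 3: the measure $\alpha'$.** We have $\pi h_0(0)=\frac{2q}\pi I(q)$, where
$$
I(q)=\int_0^\infty(\tanh qx\,\coth x-1)\,dx .
$$
The function $I$ is concave, with $I(2)=\frac\pi4$ and $I(\frac32)=\frac{4\pi}{9\sqrt3}-\frac13$. The function $\cot\beta=\cot\frac\pi{2q}$ is also concave in $q$. Bounding $I$ by its chord, and $\cot\beta$ by its tangent at $q=\frac32$, we obtain
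$$
\pi M_\alpha\le1.0428-0.9308\,a-(2-a)(0.5-0.3981\,a)\le0.127 . \tag{18}
$$

Since $\cosh\theta\tau-\cos2\theta\ge\frac12(e^{\theta\tau}+1)$, formula (9) also gives
$$
\int\tau^2\,d\alpha'\le\frac{7\pi^3}{120}\,\frac{\sin2\delta}{\theta^4}\le0.0861 . \tag{19}
$$
Indeed, the middle expression is log-concave in $\delta$, and it is maximal at $\tan2\delta=\theta/2$, that is, at $\delta\approx0.387$.

Put $\mathsf r=M_\alpha/(\rho M_\nu)$. By (17) and (18),
$$
\mathsf r\le\rho^{-1}\min\{c/2,\ 0.127\tan\beta\}.
$$
This bound is continuous and increasing in $\theta$. We estimate it at $\theta=\theta_\sigma$, using $1/\rho=1/\sigma+\gamma$.

- For $\sigma\le0.4$ we have $\gamma\le0.8$. The function $c=-\cos\theta_\sigma$ is convex in $\sigma$ and vanishes at $0$, so $c/\sigma\le2.5\sin\frac\pi8$. Hence $c/(2\rho)\le0.632$.
- For $0.4\le\sigma\le0.5$ we have $\gamma\le0.84$. The function $(1/\sigma+0.84)\tan(\theta_\sigma/2)$ is log-convex and is less than $5$ at both endpoints. Hence $0.127\,\rho^{-1}\tan\beta\le0.635$.

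Thus
$$
\mathsf r\le0.64\quad\text{for }\theta\le\theta_\sigma\text{ and for }\theta\text{ slightly greater than }\theta_\sigma . \tag{20}
$$

**Step 4: comparison with one functional.** Put
$$
\varphi_*=\frac1{M_\nu}\int\varphi_{p,\tau}\,d\nu',\qquad A_*=\int\varphi_*\hat g\,d\xi .
$$
Then $\int A_p^2\,d\nu'\ge M_\nu A_*^2$. By Minkowski's inequality,
$$
\Big\langle\int A_\kappa^2\,d\alpha'\Big\rangle\le\big(\sqrt{M_\alpha}\,|A_*|+D_1+D_2\big)^2\le\rho M_\nu A_*^2+\frac{(D_1+D_2)^2}{1-\mathsf r}, \tag{21}
$$
where
$$
D_1^2=\Big\langle\int\big(A_\kappa(\tau)-A_\kappa(0)\big)^2d\alpha'\Big\rangle,\qquad D_2^2=M_\alpha\big\langle(A_\kappa(0)-A_*)^2\big\rangle .
$$
By (13) and (19), $3D_1^2\le0.236\,\langle T_\kappa\rangle$.

To estimate $D_2$, put $z=S_p/p$ and
$$
L_\kappa=\frac p{S_p}-\frac\kappa{S_\kappa},\qquad Z=\frac p{S_p}-\varphi_*,\qquad Z_0=\frac1z-\frac1{z^2}.
$$
By (17), $0\le Z\le Z_0$. The function $\kappa/S_\kappa$ is concave in $\kappa$, so
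$$
L_\kappa\ge(p-\kappa)\,\xi^2/S_p^3\ge(1-\kappa/p)\,Z_0 .
$$
Also, $\langle\kappa/p\rangle=\ln y/(y-1)$, which exceeds $\frac12$ for $y\le3.39$. Hence, pointwise in $\xi$,
$$
\big\langle(\varphi_*-\varphi_{\kappa,0})^2\big\rangle=\langle L_\kappa^2\rangle+Z\big(Z-2\langle L_\kappa\rangle\big)\le\langle L_\kappa^2\rangle+\Big(\frac{2\ln y}{y-1}-1\Big)Z_0^2 .
$$
Direct integration gives $\|Z_0\|_p^2=2\pi-6$. Using (14) with $\tau=0$ and (18), we find
$$
D_2^2\le0.0405\,(H_1+H_2)\,T_p,
$$
where
$$
H_1=\frac83\big\langle(\sqrt{p/\kappa}-1)^2\big\rangle=\frac43(y-1)-\frac83J,\qquad H_2=(2\pi-6)\Big(\frac{2\ln y}{y-1}-1\Big).
$$
The Cauchy inequality now yields
$$
(D_1+D_2)^2\le W\Big(\frac13\langle T_\kappa\rangle+\Big(\frac16+0.35\,\varepsilon\Big)T_p\Big),\qquad W=0.236+\frac{0.0405\,(H_1+H_2)}{\frac16+0.35\,\varepsilon}.
$$
By (16), (20) and (21), we have $\mathfrak q\ge0$ as soon as $W\le0.36$.

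**Step 5: the constants.** The functions $H_1$ and $\varepsilon$ increase with $\sigma$, and $H_2$ decreases. On each interval we take $H_1$ at the right endpoint, and $H_2$ and $\varepsilon$ at the left endpoint. The rows for $H_1$ and $H_2$ are rounded.

| $[\sigma',\sigma'']$ | $[0,0.2]$ | $[0.2,0.3]$ | $[0.3,0.4]$ | $[0.4,0.45]$ | $[0.45,0.5]$ |
|---|---|---|---|---|---|
| $H_1(\sigma'')$ | 0.169 | 0.269 | 0.435 | 0.557 | 0.719 |
| $H_2(\sigma')$ | 0.158 | 0.108 | 0.078 | 0.044 | 0.026 |
| $W\le$ | 0.316 | 0.323 | 0.343 | 0.346 | 0.360 |

Thus $\mathfrak q\ge0$, and Theorem 2 completes the proof. $\square$

## 6. Existence of modes. Proof of Theorem 1

### 6.1. A sufficient condition

We test the form on displacements that are almost constant along the faces. This is the counterpart of the slowly cut off Rayleigh waves used in [4] and [5].

**Theorem 6.** *A mode of the class $(\pm)$ exists if*
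$$
V^\pm:=\int d\alpha-\rho\int d\nu=h_0(0)-(1-\rho)\,\ell^\pm<0 .
$$

**Proof.** The symbols (7) are bounded, and the measures $\alpha,\nu$ are finite. Moreover, $\int\varphi_{\kappa,\tau}^2S_\kappa^{-1}d\xi=\int\varphi_{\kappa,\tau}^2\,dt$ is bounded on their supports, since $a<1$. Hence the right-hand side of (11) is continuous in the norm $(\int(1+|\xi|)\hat g^2\,d\xi)^{1/2}$.

Smooth functions vanishing near a point are dense in $H^{1/2}(\mathbb R)$. So it suffices to make the right-hand side of (11) negative for some even function $\hat g$ of finite norm.

Take $\hat g=n/2$ on $[-1/n,1/n]$ and $\hat g=0$ elsewhere. As $n\to\infty$, we have $T_\kappa\to0$ uniformly in $\kappa\in[s,p]$, and $A_\kappa(\tau)\to1$ boundedly. Thus the right-hand side of (11) tends to $V^\pm$, and Theorem 2 applies. $\square$

### 6.2. Proof of Theorem 1

Let $\theta<\frac\pi2$. In the combination $V^+\tan\beta+V^-\cot\beta$, the terms containing $\rho$ cancel by (10). By (9), this combination equals
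$$
\frac{\cos\theta}\pi\int_{\mathbb R}\tau\tanh\frac{\pi\tau}2\;\frac{\cos2\theta-\cos\theta\cosh\theta\tau}{\cosh^2\theta\tau-\cos^22\theta}\,d\tau<0 .
$$
Hence an acute wedge carries a mode for every $\sigma$. This is Kamotskii's theorem [4].

Let $\frac\pi2\le\theta<\pi$ and $\sigma\le0$. In the symmetric class, $\int d\alpha\le0$, with strict inequality for $\theta>\frac\pi2$. Also $-\rho\int d\nu=\rho\,\ell^+\le0$, with strict inequality for $\sigma<0$. So $V^+<0$ unless $(\sigma,\theta)=(0,\frac\pi2)$. This proves assertion 1 and the existence part of assertion 2.

For $\sigma=0$ we have $\theta_\sigma=\frac\pi2$, and Theorems 4 and 5 exclude modes of both classes at this angle. This completes assertion 2.

Assertion 3 is the combination of Theorems 4 and 5. $\square$

**Remark.** For $\sigma>0$, formula (9) gives $V^-<0$ when $\theta\le\frac\pi2$, and by continuity also for slightly larger angles. Symmetric modes exist for $\theta$ near $\pi$ by [7]. Thus the gap in Theorem 1 separates two nonempty families of waves. For $\sigma=\frac14$ it contains $4\pi/7\approx102.9^\circ$, in agreement with the computations of [3].

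## 7. Conclusions

Wedge waves exist for all convex angles exactly when the Poisson ratio is negative. For $\sigma\ge0$, antisymmetric modes can occur only below the angle $\pi/(2-\sigma)$, and symmetric modes only above it. For $\sigma>0$, a whole interval around this angle carries no wedge wave.

We have not determined the exact endpoints of this interval. Re-entrant wedges, and eigenvalues embedded in the essential spectrum, are not considered here.

## References

[1] P. E. Lagasse, Analysis of a dispersionfree guide for elastic waves, *Electron. Lett.* **8** (1972), 372–373.

[2] A. A. Maradudin, R. F. Wallis, D. L. Mills, R. L. Ballard, Vibrational edge modes in finite crystals, *Phys. Rev. B* **6** (1972), 1106.

[3] S. L. Moss, A. A. Maradudin, S. L. Cunningham, Vibrational edge modes for wedges with arbitrary interior angles, *Phys. Rev. B* **8** (1973), 2999.

[4] I. V. Kamotskii, Surface wave running along the edge of an elastic wedge, *St. Petersburg Math. J.* **20** (2009), 59–63.

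[5] G. L. Zavorokhin, A. I. Nazarov, On elastic waves in a wedge, *J. Math. Sci. (N.Y.)* **175** (2011), 646–650.

[6] P. D. Pupyrev, *Linear and nonlinear wedge waves in solids*, PhD thesis, Moscow (in Russian).

[7] A. Nazarov, S. Nazarov, G. Zavorokhin, On symmetric wedge mode of an elastic solid, arXiv:1909.04180.

[8] B. V. Kostrov, Diffraction of a plane wave by a smooth rigid wedge in an unbounded elastic medium in the absence of friction, *J. Appl. Math. Mech.* **30** (1966).

[9] V. B. Poruchikov, Exact solutions of three-dimensional problems of the diffraction of plane elastic waves by a wedge, *Dokl. Akad. Nauk SSSR* **258** (1981), 823–826.

[10] F. W. J. Olver et al. (eds.), *NIST Handbook of Mathematical Functions*, Cambridge University Press, 2010.

[11] D. S. Mitrinović, *Analytic Inequalities*, Springer, 1970.

[12] R. Redheffer, Problem 5642, *Amer. Math. Monthly* **76** (1969), 422; solution by J. P. Williams, ibid., 1153–1154.
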